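\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\AG{\bar{A}(G)}
\def\LL{\mathcal L}
\def\NN{\mathbb N}
\def\mm{\mathfrak m}
\def\one{\mathbf 1}
\def\CC{\mathbf C}
\def\Ind{\operatorname{Ind}}
\def\reg{\operatorname{reg}}
\def\pd{\operatorname{pd}}

\begin{document}
\title{Straightening Laws, Betti Numbers and Componentwise Linearity for Symbolic Powers of Cover Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Constantinescu and Varbaro proved that the algebra $\AG$ of basic covers of a bipartite graph has straightening laws and is Koszul. We show that $\AG$ has straightening laws for every graph. The fiber cone of the $k$th symbolic power of the cover ideal is Koszul for all graphs if and only if $k$ is even. The poset supporting the straightening laws also yields the multigraded Betti numbers of every symbolic power. Finally, for each $k\ge2$ we characterize the graphs whose $k$th symbolic power is componentwise linear, answering questions of Selvaraja and Skelton and of H\`a and Van Tuyl.
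\end{abstract}

\section*{Introduction}

Let $J=J(G)\subseteq S=K[x_1,\ldots,x_n]$ be the cover ideal of a graph $G$. The minimal generators of its symbolic powers form a basis of the algebra of basic covers $\AG=\bigoplus_k J^{(k)}/\mm J^{(k)}$. Constantinescu and Varbaro \cite{CV} proved two main theorems about this ring. If $G$ is bipartite, it is a homogeneous algebra with straightening laws (ASL), hence Koszul. For any $G$, its dimension is $\nu_o(G)+1$, where $\nu_o(G)$ is the ordered matching number. Here we remove the hypothesis from the first theorem, and we extend the second from the generators of $J^{(k)}$ to all its syzygies.\\

Section 1 introduces the poset $\LL$ of closed independent sets of $G$. In Section 2 we prove that, for every graph, $\AG$ is a graded ASL on $\LL$ and its second Veronese is a homogeneous ASL on $\LL$. The theorem of \cite{CV} is recovered on an interval of $\LL$, and we obtain a Cohen-Macaulay criterion valid for all graphs. We then show that the fiber cone of $\bigcap(x_u,x_v)^{w(uv)}$ is Koszul for arbitrary even weights $w$. One would like to say that $\AG$ itself is always Koszul, in the sense appropriate to a ring which is not standard graded. We prove that this is false, and so is the corresponding statement for each odd symbolic power.\\

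In Section 3 we compute all multigraded Betti numbers of $J^{(k)}$ as a sum over the multichains of length $k$ in $\LL$. They turn out to be determined by those of $J$ and $J^{(2)}$. Previously the stable value of the projective dimension was known \cite{HKTT}, and Dung, Hang and Vu had expressed depth and regularity as maxima over certain admissible subgraphs (see \cite{HTV,HV}). The graphs in our formula are admissible in their sense; what is new is that they are indexed by multichains and split into pieces which do not depend on $k$. As a by-product we disprove a conjecture of Hang, Tam and Vu \cite{HTV}.\\

The last section concerns the question of H\`a and Van Tuyl \cite[Question 5.1]{HaV}, which asks for which graphs all the $J^{(k)}$ are componentwise linear; see also \cite[Question 1.1]{SS}. Families of examples were found in \cite{DHNT,GHS}, and the case of linear resolutions was settled in \cite{SF}. Selvaraja and Skelton \cite{SS} gave an answer for graphs in which the deletion of the closed neighborhood of any independent set leaves a simplicial vertex. We give the answer for every graph and every $k\ge2$. It depends only on the parity of $k$. In particular, all symbolic powers are componentwise linear if and only if $J$ and $J^{(2)}$ are.

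\section{Terminology and Preliminaries}

\noindent{\large\textbf{Combinatorics}}\\
Throughout, $G=(V,E)$ is a simple graph on $V=[n]$ without isolated vertices. We write $u\sim v$ for adjacency, $N(X)$ for the set of vertices having a neighbor in $X$, $N[X]=X\cup N(X)$, and $\one_X$ for the indicator function of $X$. For a function $\alpha$ on $V$ we put $|\alpha|=\sum_v\alpha(v)$.

A \emph{$k$-cover} is a function $\alpha:V\to\NN$ with $\alpha(u)+\alpha(v)\ge k$ on every edge. An edge is \emph{tight} if equality holds. Minimal $k$-covers are called \emph{basic}. A basic $k$-cover has values at most $k$, so a $k$-cover is basic exactly when every vertex lies on a tight edge. Equivalently, $\alpha:V\to\NN$ is a basic $k$-cover if and only if
\begin{equation}\label{basic}
\alpha(v)=k-\min_{u\sim v}\alpha(u)\qquad\text{for all }v\in V.
\end{equation}

Put $X^\perp=V\setminus N(X)$ and $\overline X=X^{\perp\perp}=\{v:N(v)\subseteq N(X)\}$, and call $X$ \emph{closed} if $X=\overline X$. The closed sets are the sets of the form $Y^\perp$, and they are stable under intersection. A set $X$ is independent if and only if $X\subseteq X^\perp$, and then $\overline X$ is independent too. Let
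\[\LL=\{A\subseteq V: A\text{ is closed and independent}\},\]
ordered by inclusion. Its least element is $\emptyset$. Its maximal elements are the maximal independent sets, that is, the sets with $M=M^\perp$.

If $A\in\LL$ and $v\notin A$, then $v$ has a neighbor $u\notin N(A)$, and a maximal independent set containing $A\cup\{u\}$ misses $v$. Hence $\LL$ consists of the intersections of maximal independent sets. In other words it is dual to the lcm-lattice of $J(G)$ with the least element removed.

For $A\subseteq B$ in $\LL$ we define two graphs:
\begin{itemize}
\item[-] $G_A$ is the subgraph induced on $V\setminus N[A]$;
\item[-] $G_{A,B}$ is the bipartite graph with sides $B\setminus A$ and $N(B)\setminus N(A)$, formed by the edges of $G$ between these two sets.
\end{itemize}
Neither has isolated vertices. The first is empty exactly when $A$ is maximal, the second exactly when $A=B$. Let $\ell(A,B)$ be the greatest length of a chain of $\LL$ from $A$ to $B$, and $\ell(A)=\max_B\ell(A,B)$.

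An \emph{ordered matching} is a sequence of disjoint edges $\{a_i,b_i\}$, $1\le i\le r$, such that $\{a_1,\ldots,a_r\}$ is independent and $a_i\sim b_j$ implies $i\le j$. The largest possible $r$ is $\nu_o(G)$. The graphical dimension of \cite{CV} is $\nu_o(G)+1$.

\begin{lemma}\label{length}
The longest chains of $\LL$ have length $\nu_o(G)$.
\end{lemma}
\begin{proof}
Given $A_0\subsetneq\cdots\subsetneq A_r$, choose an edge $\{a_i,b_i\}$ of $G_{A_{i-1},A_i}$ with $a_i\in A_i$. As $b_j\notin N(A_{j-1})$, the relation $a_i\sim b_j$ forces $i\ge j$. So these edges, listed backwards, form an ordered matching. Conversely, for an ordered matching the sets $\emptyset,\{a_r\},\{a_{r-1},a_r\},\ldots$ have strictly increasing neighborhoods, so their closures form a chain of length $r$.
\end{proof}

Let $\Ind(H)$ be the complex of independent sets of a graph $H$, and set
\[p_H(s)=\sum_{i\ge0}\dim_K\widetilde H_{i-1}(\Ind(H);K)\,s^i.\]
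This is $1$ for the empty graph, and it is multiplicative on disjoint unions. We abbreviate $p_{G_A}$ to $p_A$ and $p_{G_{A,B}}$ to $p_{A,B}$. The next lemma is of a well-known type; compare \cite{NR}.

\begin{lemma}\label{interval}
For $A\subsetneq B$ in $\LL$ we have $\widetilde H_i(\Ind(G_{A,B}))\cong\widetilde H_{i-1}((A,B))$, where $(A,B)$ is the open interval. For $A\in\LL$ we have $\widetilde H_i(\Ind(G_A))\cong\widetilde H_i(\LL_{>A})$. In particular $\deg p_{A,B}\le\ell(A,B)$, $\deg p_A\le\ell(A)$, and $p_{A,B}=s$ if $B$ covers $A$.
\end{lemma}
\begin{proof}
The maps $X\mapsto\overline{A\cup X}$ and $C\mapsto C\setminus A$ form a Galois connection between the nonempty faces of $\Ind(G_A)$ and $\LL_{>A}$, so they are homotopy equivalences \cite{Bj}. They restrict to a Galois connection between the nonempty faces of
\[\Gamma=\{X\subseteq B\setminus A: N(A\cup X)\ne N(B)\}\]
and $(A,B)$. Now $\Ind(G_{A,B})$ is the union of the simplex on $B\setminus A$ and of the subcomplex $\Sigma$ formed by the stars of the vertices in $N(B)\setminus N(A)$. All intersections of these stars are cones, so $\Sigma$ is contractible by the nerve lemma. It meets the simplex in $\Gamma$, and the Mayer-Vietoris sequence finishes the proof.
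\end{proof}

\noindent{\large\textbf{Commutative Algebra}}\\
The field $K$ is arbitrary and $\mm=(x_1,\ldots,x_n)$. The ideal $J^{(k)}=\bigcap_{u\sim v}(x_u,x_v)^k$ is spanned by the monomials $x^\alpha$ with $\alpha$ a $k$-cover. Thus $\AG$ has a basis of elements $x^\alpha t^k$, of degree $k$, with $\alpha$ a basic $k$-cover. Two of them multiply as monomials if the resulting cover is basic, and to zero otherwise. The Veronese $\AG^{(2)}$ has $\AG_{2h}$ as its component of degree $h$. The \emph{fiber cone} of an ideal $I$ is $\bigoplus_h I^h/\mm I^h$.

For a monomial ideal $I$ we have \cite[Theorem 1.34]{MS}
\begin{equation}\label{upper}
\beta_{i,\alpha}(I)=\dim_K\widetilde H_{i-1}\big(\{F\subseteq V: x^{\alpha-\one_F}\in I\};K\big).
\end{equation}
Let $I[\alpha]$ be generated by the minimal generators of $I$ dividing $x^\alpha$. By \eqref{upper} and the Taylor resolution, its Betti numbers are those of $I$ in the multidegrees $\le\alpha$, and zero elsewhere.

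Let $I_{\le d}$ be generated by the elements of $I$ of degree at most $d$. The ideal $I$ is \emph{componentwise linear} if, for each $d$, the ideal generated by $I_d$ has a linear resolution. That ideal is the truncation of $I_{\le d}$ in degree $d$, so the condition reads
\begin{equation}\label{cl}
\reg I_{\le d}\le d\qquad\text{for all }d,
\end{equation}
where $\reg 0=-\infty$.

\section{ASL Structure and Koszul Property for Arbitrary Graphs}

Let $P$ be a finite poset and $R$ a graded $K$-algebra with homogeneous generators $\xi_p$, $p\in P$, of positive degree. A product of generators along a multichain of $P$ is a \emph{standard monomial}. One calls $R$ a \emph{graded ASL} on $P$ \cite{BV} if:
\begin{itemize}
\item[(ASL1)] the standard monomials form a basis of $R$;
\item[(ASL2)] for incomparable $p,q$, each standard monomial in the expansion of $\xi_p\xi_q$ has a factor $\xi_r$ with $r<p$ and $r<q$.
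\end{itemize}
These expansions then form a Gr\"obner basis of the defining ideal for a degree reverse lexicographic order. The initial ideal is the Stanley-Reisner ideal of the order complex of $P$. The ASL is \emph{homogeneous} if all the generators have degree $1$, and in that case it is Koszul.

For $A\in\LL$ put $\gamma_A=\one_{V\setminus A}+\one_{N(A)}$, a basic $2$-cover, and
\[\eta_A=x^{\gamma_A}t^2,\qquad
\xi_A=\begin{cases}x^{\one_{V\setminus A}}\,t&\text{if $A$ is maximal,}\\ \eta_A&\text{otherwise.}\end{cases}\]
For $A,B\in\LL$ put $A\sqcup B=(A\setminus N(B))\cup(B\setminus N(A))$.

\begin{thm}\label{ASL}
Let $G$ be any graph. Then $\AG$ is a graded ASL on $\LL$ with generators $\xi_A$. The Veronese $\AG^{(2)}$ is a homogeneous ASL on $\LL$ with generators $\eta_A$ and straightening relations
\[\eta_A\eta_B=\begin{cases}\eta_{A\cap B}\,\eta_{A\sqcup B}&\text{if $\gamma_A+\gamma_B$ is a basic $4$-cover,}\\0&\text{otherwise.}\end{cases}\]
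In particular $\AG^{(2)}$ is Koszul.
\end{thm}

The proof rests on a lemma which refines the decomposition of covers in \cite[Theorem 5.1]{HHT}. An analogous description of symbolic powers of matroids was given in \cite{MN}.

\begin{lemma}\label{chains}
The basic $2h$-covers are exactly the sums $\gamma_{A_1}+\cdots+\gamma_{A_h}$ with $A_1\subseteq\cdots\subseteq A_h$ in $\LL$. The basic $(2h+1)$-covers are exactly the sums $\gamma_{A_1}+\cdots+\gamma_{A_h}+\one_{V\setminus A_{h+1}}$ with $A_1\subseteq\cdots\subseteq A_{h+1}$ in $\LL$ and $A_{h+1}$ maximal. In both cases the cover $\alpha$ determines the multichain by $A_j=\{v:\alpha(v)<j\}$.
\end{lemma}
\begin{proof}
Functions $\alpha:V\to\{0,\ldots,k\}$ correspond to multichains $X_1\subseteq\cdots\subseteq X_k$ of subsets of $V$, through $X_j=\{v:\alpha(v)<j\}$ and $\alpha=\sum_j\one_{V\setminus X_j}$. The right side of \eqref{basic} is less than $j$ exactly when $v$ has no neighbor in $X_{k+1-j}$. So $\alpha$ is a basic $k$-cover if and only if
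\[X_j=X_{k+1-j}^\perp\qquad(1\le j\le k).\]
If this holds, every $X_j$ is closed. For $2j\le k+1$ we have $X_j\subseteq X_{k+1-j}=X_j^\perp$, so $X_j\in\LL$, and $X_j$ is maximal if $2j=k+1$. Conversely, a multichain as in the statement, followed by $A_h^\perp\subseteq\cdots\subseteq A_1^\perp$, satisfies the displayed condition. Finally, $\one_{V\setminus A}+\one_{V\setminus A^\perp}=\gamma_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ASL}]
A multichain contains at most one maximal element $M$, possibly repeated, and $\xi_M^2=\eta_M$. So a standard monomial in the $\xi_A$ can be written uniquely as $\eta_{A_1}\cdots\eta_{A_h}$ or as $\eta_{A_1}\cdots\eta_{A_h}\xi_{A_{h+1}}$, with a multichain as in Lemma \ref{chains}. That lemma gives (ASL1) for both algebras.

Let $A,B$ be incomparable. If $\xi_A\xi_B\ne0$, it is the basis element of a basic cover whose zero set is $A\cap B$. By Lemma \ref{chains} its standard monomial has the factor $\xi_{A\cap B}$, which proves (ASL2). Likewise, if $\gamma_A+\gamma_B$ is basic, its multichain consists of the sets where it is less than $1$ and less than $2$. These are $A\cap B$ and $A\sqcup B$.
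\end{proof}

\begin{remark}
Let $G$ be bipartite with sides $P$ and $Q$. All edges are tight for $\one_Q$, so $x^\alpha t^k\mapsto x^{\alpha+k\one_Q}t^{2k}$ embeds $\AG$ in $\AG^{(2)}$. The image is spanned by the basic $2k$-covers which are at least $k$ on $Q$, that is, by the standard monomials in the $\eta_A$ with $A\subseteq P$. Thus $\AG$ is a homogeneous ASL on the interval $[\emptyset,P]$. This is the ASL theorem of \cite{CV}.
\end{remark}

Theorem \ref{ASL} and Lemma \ref{length} give $\dim\AG=\nu_o(G)+1$ at once. A Cohen-Macaulay criterion was given in \cite{CV} for bipartite graphs under an extra hypothesis on the rank. We can now treat all graphs.

\begin{corollary}\label{CM}
The depth of $\AG$ equals that of the Stanley-Reisner ring of the order complex of $\LL$. The ring $\AG$ is Cohen-Macaulay if and only if, for all $A\subseteq B$ in $\LL$, the polynomials $p_{A,B}$ and $p_A$ are scalar multiples (possibly zero) of $s^{\ell(A,B)}$ and $s^{\ell(A)}$ respectively.
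\end{corollary}
\begin{proof}
Conca and Varbaro \cite{CoV} proved that, in a positively graded polynomial ring, passing to a square-free initial ideal preserves the depth of the quotient. This gives the first claim. By Reisner's criterion \cite{Bj}, a poset is Cohen-Macaulay if and only if, after a bottom and a top are adjoined, no open interval has reduced homology below its dimension. The intervals containing $\emptyset$ are cones, and the others are described by Lemma \ref{interval}.
\end{proof}

\begin{example}\label{RP2}
Suppose that $\Ind(G)$ is the barycentric subdivision of a triangulated real projective plane. Every face is an intersection of facets, so $\LL$ is the poset of all faces. Hence $\AG$ is Cohen-Macaulay if and only if $\operatorname{char}K\ne2$.
\end{example}

The Koszul property extends to the weighted graphs of \cite{HHT}. The triangulation implicit in the next proof is classical; for single polytopes, related results are in \cite{St,Pa}.

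\begin{thm}\label{weights}
Let $w$ assign a positive even integer to each edge of $G$, and let $I=\bigcap_{u\sim v}(x_u,x_v)^{w(uv)}$. The defining ideal of the fiber cone of $I$ has an initial ideal generated by square-free quadrics. In particular, the fiber cone of $J^{(k)}$ is Koszul for every even $k$.
\end{thm}
\begin{proof}
Define $hw$-covers by $\alpha(u)+\alpha(v)\ge hw(uv)$. Such a cover is basic exactly when every vertex with $\alpha(v)>0$ lies on a tight edge. Partially order $\mathbb Z$ by letting $a\prec b$ if $a$ is odd and $|a-b|=1$, and order functions pointwise.

Every integer $a$ is uniquely a sum $a_1+\cdots+a_h$ with $a_1\preceq\cdots\preceq a_h$: the terms are $\lfloor a/h\rfloor$ and $\lceil a/h\rceil$, with the odd ones first. In the usual order each $a_i$ is a nondecreasing function of $a$, and $(hc-a)_i=c-a_i$ for even $c$. Hence every $hw$-cover $\alpha$ is uniquely the sum of a multichain $\alpha_1\preceq\cdots\preceq\alpha_h$ of $w$-covers. If $\alpha$ is basic, so are the $\alpha_i$.

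Conversely, suppose that the $\alpha_i$ are basic and that $e=\max_i\alpha_i(v)>0$. Among the indices with $\alpha_j(v)=e$, take the last if $e$ is odd and the first if $e$ is even. Let $uv$ be tight for $\alpha_j$, so that $\alpha_j(u)$ has the parity of $e$. If $\alpha_i(v)=e$, the choice of $j$ forces $\alpha_i(u)=\alpha_j(u)$. Otherwise $\alpha_i(v)=e-1$ and $\alpha_i(u)\le\alpha_j(u)+1$. So $uv$ is tight for every $\alpha_i$, and $\alpha$ is basic. We conclude that the multichains of basic $w$-covers give a basis of the fiber cone.

Take a variable $y_\alpha$ of weight $\sum_v\alpha(v)^2$ for each basic $w$-cover. Compare monomials by degree, then by weight, then reverse lexicographically along a linear extension of $\preceq$. For incomparable $\alpha,\alpha'$, the defining ideal contains either $y_\alpha y_{\alpha'}$ or $y_\alpha y_{\alpha'}-y_{\alpha_1}y_{\alpha_2}$, where $\alpha_1\preceq\alpha_2$ is the decomposition of $\alpha+\alpha'$. If $\alpha$ and $\alpha'$ differ by at least $2$ somewhere, the second term has smaller weight. If not, the weights agree and $\alpha_1\prec\alpha,\alpha'$. In all cases $y_\alpha y_{\alpha'}$ is the initial term. Since the multichains are linearly independent, these products generate the initial ideal.
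\end{proof}

A positively graded algebra which is not standard graded is usually called Koszul if its associated graded ring at the irrelevant ideal is Koszul. We now show that the parity hypothesis cannot be dropped, in this or in the previous sense. For $k=1$ the relation used below is familiar from stable set polytopes \cite{MOS}.

\begin{prop}\label{odd}
Let $m\ge3$, let $H$ be the complement of the cycle $v_1,\ldots,v_{2m}$, and let $G$ be obtained by attaching a leaf to each vertex of $H$. For every odd $k$, the defining ideal of the fiber cone of $J(G)^{(k)}$ has a minimal generator of degree $m$. Moreover, the associated graded ring of $\AG$ is not Koszul.
\end{prop}
\begin{proof}
The basic $k$-covers of $G$ are the $k$-covers of $H$ with values at most $k$, extended so that the pendant edges are tight. They all have degree $2mk$, so the fiber cone is the toric ring that they generate.

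Write $k=2q+1$. Let $\epsilon_i$ be the basic $k$-cover with value $q$ on $v_i,v_{i+1}$ (indices modulo $2m$) and $q+1$ on the rest of $H$. Then
\[\sigma:=\epsilon_1+\epsilon_3+\cdots+\epsilon_{2m-1}=\epsilon_2+\epsilon_4+\cdots+\epsilon_{2m}.\]
The vertices of even index form a clique of size $m$ in $H$, and so do those of odd index. If a $k$-cover has minimum $q-j$ on such a clique, with $j\ge0$, its sum there is at least $m(q+1)-1+(m-2)j$. So the sum is always at least $m(q+1)-1$, with equality only when one value is $q$ and the others are $q+1$.

In any expression of $\sigma$ as a sum of $m$ basic $k$-covers, each summand must attain this bound on both cliques. Its two vertices of value $q$ are not adjacent in $H$, so it is some $\epsilon_i$. The expression therefore comes from a perfect matching of the cycle, and is one of the two above. These have no common term, so their difference is a minimal relation of degree $m$.

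Let $\mathfrak n$ be the irrelevant ideal of $\AG$. Since $\mathfrak n^j$ lives in degrees at least $j$, the subalgebra $\bigoplus_j(\mathfrak n^j/\mathfrak n^{j+1})_j$ is an algebra retract of the associated graded ring. It is isomorphic to $K[\AG_1]$, the fiber cone of $J(G)$, which is not Koszul. Retracts of Koszul algebras are Koszul \cite{OHH}, so the last claim follows.
\end{proof}

We do not classify the individual graphs for which the associated graded ring of $\AG$ is Koszul.

\section{The Betti Numbers of the Symbolic Powers}

Fix $k\ge1$. To a multichain $\CC=(C_1\subseteq\cdots\subseteq C_k)$ of $\LL$ we attach the multidegree
\[\alpha_\CC=\sum_{j\text{ odd}}\one_{V\setminus C_j}+\sum_{j\text{ even}}\one_{N(C_j)}\]
and the disjoint union of graphs
\[H_\CC=\begin{cases}
G_{C_1,C_2}\uplus G_{C_3,C_4}\uplus\cdots\uplus G_{C_{k-1},C_k}&\text{if $k$ is even,}\\
G_{C_1,C_2}\uplus\cdots\uplus G_{C_{k-2},C_{k-1}}\uplus G_{C_k}&\text{if $k$ is odd.}\end{cases}\]
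By Lemma \ref{chains}, the map $\CC\mapsto\delta_\CC=\sum_j\gamma_{C_j}$ is a bijection onto the basic $2k$-covers. Put $\lambda_\CC=\lfloor\delta_\CC/2\rfloor$.

\begin{lemma}\label{box}
We have $\alpha_\CC=\lceil\delta_\CC/2\rceil=\lambda_\CC+\one_{V(H_\CC)}$, and $\alpha_\CC$ determines $\CC$. The $k$-covers $\le\alpha_\CC$ are the functions $\lambda_\CC+\one_U$, where $U$ is a vertex cover of $H_\CC$. Hence
\[J^{(k)}[\alpha_\CC]=x^{\lambda_\CC}J(H_\CC),\]
where the cover ideal of the empty graph is $S$.
\end{lemma}
\begin{proof}
We drop the subscript $\CC$. For $1\le j\le k$ we have $\{\delta\ge j\}=V\setminus C_j$ and $\{\delta\ge2k+1-j\}=N(C_j)$. Summing the indicator functions of the sets $\{\delta\ge j\}$ over all odd $j\le 2k$ gives $\lceil\delta/2\rceil=\alpha$.

For $1\le j<k$, the cover $\delta$ equals $j$ on $C_{j+1}\setminus C_j$ and $2k-j$ on $N(C_{j+1})\setminus N(C_j)$. It equals $k$ on $V\setminus N[C_k]$. So $H$ consists of the vertices where $\delta$ is odd and of the tight edges between them.

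Applying \eqref{basic} to $\delta$ gives $\lambda(v)=k-\min_{u\sim v}\alpha(u)$. Thus $\alpha$ determines $\delta=\alpha+\lambda$, and hence $\CC$. The same equation shows that every $k$-cover $\le\alpha$ is $\ge\lambda$. Finally, $\lambda(u)+\lambda(v)$ equals $k-1$ on the edges of $H$ and is at least $k$ on all other edges of $G$.
\end{proof}

The next lemma is the key step. It treats all the ideals $(J^{(k)})_{\le d}$, as will be needed in Section 4. Moving a cover towards a fractional optimum is an idea borrowed from the persistency theorem of Nemhauser and Trotter \cite{NT}.

\begin{lemma}\label{local}
For every $d$, each multidegree in which $(J^{(k)})_{\le d}$ has a nonzero Betti number is of the form $\alpha_\CC$.
\end{lemma}
\begin{proof}
Write $\|\cdot\|$ for the maximum norm, and call two covers \emph{close} if their distance is at most $1$. For a finite set $W$ of covers, let $R(W)$ be the simplicial complex of sets of pairwise close elements of $W$. Fix $\alpha\in\NN^V$. Let $W$ be the set of $k$-covers $\gamma\le\alpha$ with $|\gamma|\le d$, and let $W_0$ consist of the basic ones. Assume $W\ne\emptyset$.

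\emph{Step 1: $R(W)$ is contractible.} Let $z$ minimize $|z|$ on the polytope
\[\Pi=\{y\in\mathbb R^V: 0\le y\le\alpha,\ y(u)+y(v)\ge k\text{ for }u\sim v\}.\]
Suppose that $\gamma\in W$ has $r=\|\gamma-z\|\ge1$. Put
\[P=\{v:\gamma(v)=z(v)+r\},\quad Q=\{v:\gamma(v)=z(v)-r\},\quad \gamma'=\gamma-\one_P+\one_Q.\]
Each value of $\gamma'$ lies between those of $\gamma$ and $z$. So $0\le\gamma'\le\alpha$, and $\|\gamma'-z\|<r$.

We check that $\gamma'$ is a $k$-cover. The sum on an edge $uv$ drops only if, up to symmetry, $u\in P$ and $v\notin Q$. If $v\notin P$, it drops by $1$, and $\gamma(u)+\gamma(v)>z(u)+z(v)\ge k$. If $v\in P$, it drops by $2$, and $\gamma(u)+\gamma(v)\ge k+2r\ge k+2$.

Next, if an edge $uv$ is tight for $z$ and $v\in Q$, then $\gamma(u)\ge k-\gamma(v)=z(u)+r$, so $u\in P$. Also $z<\alpha$ on $P$ and $z>0$ on $Q$. Hence $z+\varepsilon(\one_P-\one_Q)\in\Pi$ for small $\varepsilon>0$. The minimality of $z$ gives $|P|\ge|Q|$. Therefore $|\gamma'|\le|\gamma|$ and $\gamma'\in W$.

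Now delete, one at a time, the elements of $W$ at distance at least $1$ from $z$, always choosing a farthest one $\gamma$. At that moment $\gamma'$ is still present. Let $\theta$ be a remaining element close to $\gamma$. As $\|\theta-z\|\le r$, we have $\theta\le\gamma$ on $P$ and $\theta\ge\gamma$ on $Q$, so $\theta$ is close to $\gamma'$. Thus the link of $\gamma$ is a cone with apex $\gamma'$, and the deletion preserves the homotopy type. The elements left at the end lie between $\lfloor z\rfloor$ and $\lceil z\rceil$, so they form a nonempty simplex.

\emph{Step 2: $R(W_0)$ is acyclic.} Let $\rho_v$ replace the value of a $k$-cover $\gamma$ at $v$ by $\max\{0,k-\min_{u\sim v}\gamma(u)\}$. This map sends $W$ to $W$, fixes basic covers, and increases neither values nor distances. After it is applied, the value at $v$ cannot be lowered, and this stays true when other values decrease. So $\rho_n\circ\cdots\circ\rho_1$ is a simplicial retraction of $R(W)$ onto $R(W_0)$.

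\emph{Step 3.} Let $R$ be the complex of sets of pairwise close basic $k$-covers $\gamma$ with $|\gamma|\le d$. We have shown that for every $\alpha$ its subcomplex on the vertices $\le\alpha$ is empty or acyclic. By the criterion of Bayer, Peeva and Sturmfels \cite{BPS}, $R$ supports a free resolution of $(J^{(k)})_{\le d}$. So every Betti multidegree is the pointwise maximum $\alpha$ of a nonempty face $\sigma$ of $R$.

Let $\mu$ be the pointwise minimum of $\sigma$. Since $\alpha(u)+\mu(v)\ge k$ whenever $u\sim v$, the sum $\alpha+\mu$ is a $2k$-cover. Choose a basic $2k$-cover $\delta\le\alpha+\mu\le2\alpha$. Given $v$, take $\gamma\in\sigma$ with $\gamma(v)=\alpha(v)$, and an edge $uv$ tight for $\gamma$. Then $\delta(u)\le\alpha(u)+\mu(u)\le2\gamma(u)+1$, so $\delta(v)\ge2\alpha(v)-1$. Thus $\alpha=\lceil\delta/2\rceil$, and Lemma \ref{box} applies.
\end{proof}

\begin{thm}\label{betti}
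For every graph $G$ and every $k\ge1$,
\[\sum_{i,\alpha}\beta_{i,\alpha}(J^{(k)})\,s^ix^\alpha=\sum_{C_1\subseteq\cdots\subseteq C_k}p_{C_1,C_2}\,p_{C_3,C_4}\cdots\;x^{\alpha_\CC}.\]
The sum runs over the multichains of $\LL$. The last factor of the product is $p_{C_{k-1},C_k}$ if $k$ is even, and $p_{C_k}$ if $k$ is odd.
\end{thm}
\begin{proof}
By Lemma \ref{local} with $d$ large, only the multidegrees $\alpha_\CC$ contribute. By Lemma \ref{box} they are distinct, and the complex in \eqref{upper} at $\alpha_\CC$ is $\Ind(H_\CC)$. So the coefficient of $x^{\alpha_\CC}$ is $p_{H_\CC}$, which is the stated product.
\end{proof}

The cases $k=1,2$ say that the $p_C$ and the $p_{A,B}$ record the multigraded Betti numbers of $J$ and of $J^{(2)}$. These therefore determine the Betti numbers of all symbolic powers. By Lemma \ref{interval}, the total Betti numbers depend only on $K$ and on the abstract lcm-lattice of $J$.

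The dimension theorem of \cite{CV} says that $\beta_0(J^{(2h)})$ is, for large $h$, a polynomial of degree $\nu_o(G)$. It now takes the following sharper form. The vanishing statement is already in \cite{HKTT}.

\begin{corollary}\label{growth}
Let $\nu=\nu_o(G)$ and let $e$ be the number of chains of length $\nu$ in $\LL$. For $0\le i\le\nu$, both $\beta_i(J^{(2h)})$ and $\beta_i(J^{(2h+1)})$ are given by polynomials in $h$ for all $h\ge0$, with leading term
\[e\binom{\nu}{i}\frac{h^\nu}{\nu!}.\]
For $i>\nu$ they vanish.
\end{corollary}
\begin{proof}
The vanishing follows from the degree bounds in Lemma \ref{interval}. Define a matrix $T$, indexed by $\LL$, by $T(A,B)=\sum_{A\subseteq C\subseteq B}p_{C,B}$. Theorem \ref{betti} gives
\[\sum_i\beta_i(J^{(2h)})s^i=\sum_BT^h(\emptyset,B),\qquad
\sum_i\beta_i(J^{(2h+1)})s^i=\sum_BT^h(\emptyset,B)\sum_{C\supseteq B}p_C.\]
The matrix $T-1$ is strictly triangular, so $T^h=\sum_{j\le\nu}\binom hj(T-1)^j$ by Lemma \ref{length}. Only chains of length $\nu$ contribute to $(T-1)^\nu$. Each step of such a chain is a covering relation, where $T$ has the entry $1+s$. The chain ends at a maximal $B$, where $\sum_{C\supseteq B}p_C=1$. So in both sums the coefficient of $\binom h\nu$ is $e(1+s)^\nu$.
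\end{proof}

\begin{example}
Let $\mu_k(G)$ be the largest size of an ordered matching whose alternating paths all have length at most $2k-1$. Hang, Tam and Vu \cite{HTV} proved that $\operatorname{depth}S/J^{(k)}\le n-1-\mu_k(G)$, that is, $\pd J^{(k)}\ge\mu_k(G)$. They conjectured equality for weakly chordal graphs. This fails even for chordal graphs.

Let $G$ consist of a clique $q_1,\ldots,q_4$ and an independent set $M=\{m_1,\ldots,m_4\}$, with $N(m_i)=\{q_i,q_{i+1}\}$ (indices modulo $4$). For the pair $\emptyset\subset M$, the complex $\Gamma$ in the proof of Lemma \ref{interval} is a $4$-cycle. So $p_{\emptyset,M}=s^3$ and $\pd J^{(2)}\ge3$.

On the other hand, take three edges $\{c_i,w_i\}$ of a matching, labeled so that the $c_i$ are in the clique. If $w_1\sim c_2$, then $w_3,c_3,c_1,w_1,c_2,w_2$ is an alternating path of length $5$. If there is no such path, then by symmetry $w_i\not\sim c_j$ for all $i\ne j$. The $w_i$ then lie in $M$ and are all adjacent to the fourth vertex of the clique, which has only two neighbors in $M$. Hence $\mu_2(G)\le2$.
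\end{example}

\begin{remark}
The bound $\nu_o(G)+1$ on the arithmetical rank of $J$ was proved in \cite{CV} over an infinite field and after localizing at $\mm$. Lemma \ref{length} and the standard method of \cite{SV} give it in $S$, over any field. For $0\le r\le\nu_o(G)$ let $f_r\in J$ be the sum of the monomials $x^{\one_{V\setminus A}}$ with $\ell(\emptyset,A)=r$. If a prime $\wp$ does not contain $J$, then $Z=\{v:x_v\in\wp\}$ is independent. The monomial of $A$ lies outside $\wp$ exactly when $\overline Z\subseteq A$. For $r=\ell(\emptyset,\overline Z)$ just one term of $f_r$ does so, and $f_r\notin\wp$. Thus the $f_r$ generate $J$ up to radical.
\end{remark}

\section{Componentwise Linearity of the Symbolic Powers}

A graph $H$ is \emph{sequentially Cohen-Macaulay} (SCM) over $K$ if $\Ind(H)$ is. Isolated vertices do not affect this property. We use four known facts.
\begin{itemize}
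\item[(a)] $J(H)$ is componentwise linear if and only if $H$ is SCM \cite{HH}.
\item[(b)] If $H$ is SCM and $X$ is independent, then $H\setminus N[X]$ is SCM \cite{VV}.
\item[(c)] A disjoint union of graphs is SCM if and only if each of them is (\cite{BWW} and (b)).
\item[(d)] A bipartite graph $H$ with at least one edge is SCM if and only if it has an edge $uv$, with $u$ of degree one, such that $H\setminus N[u]$ and $H\setminus N[v]$ are SCM \cite[Corollary 3.11]{VV}.
\end{itemize}

For a maximal independent set $M$, the graph $G_{\emptyset,M}$ is formed by the edges of $G$ which meet $M$. Graphs of this kind, for sets $M$ coming from a shedding order, were used in \cite{SS} to give a necessary condition for componentwise linearity.

\begin{lemma}\label{leaf}
The following are equivalent:
\begin{enumerate}
\item $G_{\emptyset,M}$ is SCM for every maximal independent set $M$;
\item $G_{A,B}$ is SCM for all $A\subseteq B$ in $\LL$;
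\item $G_{A,B}$ has a vertex of degree one for all $A\subsetneq B$ in $\LL$.
\end{enumerate}
\end{lemma}
\begin{proof}
Delete from $G_{A,B}$ a vertex $z$ and its neighbors, and discard the isolated vertices. If $z\in B\setminus A$, the result is $G_{A',B}$ with $A'=\overline{A\cup\{z\}}$. If $z\in N(B)\setminus N(A)$, it is $G_{A,B'}$ with $B'=B\cap\{z\}^\perp$. In both cases we get the graph of a strictly smaller interval of $\LL$. So $3\Rightarrow2$ follows from (d) by induction. The implication $2\Rightarrow3$ is also contained in (d), and $2\Rightarrow1$ is trivial.

For $1\Rightarrow2$, choose a maximal $M\supseteq B$ and start from the interval $[\emptyset,M]$. Suppose that we have reached $[A_1,B_1]\supsetneq[A,B]$. Then there is a vertex $z$ in $A\setminus A_1$ or in $N(B_1)\setminus N(B)$. The above operation at $z$ leads to a smaller interval which still contains $[A,B]$. So we arrive at $G_{A,B}$, and each step preserves the SCM property by (b).
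\end{proof}

\begin{thm}\label{CL}
Let $G$ be any graph and $k\ge2$.
\begin{enumerate}
\item If $k$ is even, $J^{(k)}$ is componentwise linear if and only if $G$ satisfies the conditions of Lemma \ref{leaf}. This does not depend on $K$.
\item If $k$ is odd, $J^{(k)}$ is componentwise linear if and only if $G$ satisfies those conditions and is SCM over $K$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $I=(J^{(k)})_{\le d}$. The Betti numbers of $I[\alpha]$ are among those of $I$. By Lemma \ref{local}, each nonzero Betti number of $I$ occurs in some $I[\alpha_\CC]$. By Lemma \ref{box}, $I[\alpha_\CC]=x^{\lambda_\CC}J(H_\CC)_{\le d-|\lambda_\CC|}$. Therefore
\[\reg\,(J^{(k)})_{\le d}=\max_\CC\big\{|\lambda_\CC|+\reg J(H_\CC)_{\le d-|\lambda_\CC|}\big\}.\]
By \eqref{cl}, the ideal $J^{(k)}$ is componentwise linear if and only if all the $J(H_\CC)$ are. By (a) and (c), this means that every piece of every $H_\CC$ is SCM.

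Each $G_{A,B}$ is such a piece, as $\CC=(A,B,\ldots,B)$ shows. For even $k$ there are no others. For odd $k$ the remaining pieces are the graphs $G_C$. They include $G=G_\emptyset$, and by (b) they are all SCM if $G$ is.
\end{proof}

\begin{corollary}
For any graph the following are equivalent:
\begin{enumerate}
\item $J^{(k)}$ is componentwise linear for all $k\ge1$;
\item $J^{(k)}$ is componentwise linear for some odd $k\ge3$;
\item $J$ and $J^{(2)}$ are componentwise linear;
\item $G$ is SCM, and so is $G_{\emptyset,M}$ for every maximal independent set $M$.
\end{enumerate}
\end{corollary}

\begin{example}
The two parities do behave differently. Every bipartite subgraph of an odd cycle is a forest, so odd cycles satisfy condition 3 of Lemma \ref{leaf}. A cycle is SCM only if its length is $3$ or $5$ \cite{FV}. Hence for an odd cycle of length at least $7$, the ideal $J^{(k)}$ is componentwise linear exactly when $k$ is even.

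The dependence on $K$ for odd $k$ is also real. In the graph of Example \ref{RP2} every independent set is closed. So for $b\in B\setminus A$ there is a vertex in $N(B)\setminus N(B\setminus\{b\})$, and it has degree one in $G_{A,B}$. Thus the even symbolic powers are componentwise linear over every field, while the odd ones are so exactly when $\operatorname{char}K\ne2$.
\end{example}

\end{document}
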